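\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{observation}[definition]{Observation}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}
{~\hspace{\fill}~$\square$\endtrivlist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Invariant curves with rational quotient and the Waldschmidt constant
of Klein's configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 21 lines fixed by the involutions of Klein's group
$G\subset{\rm SL}_3(\C)$ of order 168 meet in 49 points. Bauer, Di Rocco,
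Harbourne, Huizenga, Seceleanu and Szemberg showed that the Waldschmidt
constant of these points lies between $661/102$ and $13/2$, and conjectured
that it equals $13/2$.

We prove this conjecture. We also show that no curve attains the value $13/2$,
so that the symbolic Rees algebra of the 49 points is not finitely generated.
The proof uses $G$-invariant curves $Z$ with $Z/G$ of genus zero, which are the
Fano curves of differential equations with Galois group $G$. We find a pencil
of such curves of degree 168 and compute its evaluation of the invariants.
\footnote{key words: Waldschmidt constant, Klein configuration, invariant
curves, evaluation of invariants, symbolic powers}
\end{abstract}

\section{\rm Introduction}

Let $G=G_{168}\subset{\rm SL}_3(\C)$ be Klein's simple group, acting on
$\PP^2$. Each of its 21 involutions fixes a line pointwise. These lines, the
{\it mirrors}, meet in 21 quadruple points and 28 triple points. Write $I$ for
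the homogeneous ideal of the 49 points, $I^{(m)}$ for the ideal of the forms
with multiplicity $\geq m$ at each of them, and $\alpha(J)$ for the least degree
of a nonzero form in an ideal $J$. The {\it Waldschmidt constant} is
$\widehat\alpha(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m$.

Let $X$ be the blow-up of $\PP^2$ in the 49 points and $H$ the class of a line.
Let $E_4$ and $E_3$ be the sums of the exceptional curves above the quadruple
and the triple points. Determining $\widehat\alpha(I)$ consists of two tasks:\\
(i) Produce curves of low degree with high multiplicities.\\
(ii) Produce a nef class on $X$ which excludes curves of lower degree.\\

Both were taken up by Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and
Szemberg \cite{B+}. For (i) they obtained $\widehat\alpha(I)\leq 13/2$. For (ii)
they examined, by computer, the invariant curves of negative self-intersection
up to a certain degree, and obtained $\widehat\alpha(I)\geq 661/102$. They
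conjectured that $\widehat\alpha(I)=13/2$ and, more precisely, that
\[ D:=28H-2E_4-5E_3 \]
is nef. We know of no later improvement of these bounds. The corresponding
problem for Wiman's 45 lines is solved in \cite{B+}, and configurations attached
to reflection groups of rank four are studied in \cite{H+}.

The difficulty in Klein's case is that $D^2=0$ and $K_X\cdot D>0$, as for the
class in Nagata's conjecture, while the points are fixed and cannot be
specialised. Moreover, as we will see, no multiple of $D$ is effective. Our
result is the following.

\begin{theorem}\label{main} $\ $\\
{\rm (1)} $D$ is nef. The only irreducible curves $\Gamma\subset X$ with
$D\cdot\Gamma=0$ are the strict transforms of the 21 mirrors.\\
{\rm (2)} $\widehat\alpha(I)=13/2$.\\
{\rm (3)} $\alpha(I^{(m)})>13m/2$ for all $m\geq 1$, and
$\alpha(I^{(m)})\leq\lceil 13m/2\rceil+2$ for $m\geq 25$.\\
{\rm (4)} The algebra $\bigoplus_{m\geq 0}I^{(m)}$ is not finitely generated.
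\end{theorem}

The idea comes from the paper \cite{PST} of van der Put, Sanabria Malag\'on and
Top. There, differential operators with finite Galois group $G$ are constructed
from irreducible $G$-invariant curves $Z$ such that $Z/G$ has genus zero
({\it Fano curves}), and such a curve is described by evaluating the invariants
of $G$ as polynomials in one variable. We show that $X$ is fibred by Fano
curves. So $X/G$ is birationally ruled, and $D$ turns out to be, in essence, its
relative anticanonical class.

Some ingredients are due to others. The parameter count of Lemma~\ref{count},
the curve of degree 18 and the bound $\widehat\alpha(I)\leq13/2$ are from
\cite{B+}; we include the short proofs. The inequality (\ref{disc}) for curves
on a ruled surface is classical, compare \cite[V.2.21]{Ha}. Nef classes of square
zero on ruled surfaces which have no effective multiple go back to Mumford
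\cite[I.10]{Ha2}.\\

\noindent
Section~\ref{two} collects the facts on $G$, its invariants and the surface
$X$.\\
Section~\ref{three} constructs the pencil of Fano curves and determines its
multiple members.\\
Section~\ref{four} passes to a $\PP^1$-bundle over the Klein quartic and proves
part (1) of Theorem~\ref{main}.\\
Section~\ref{five} deduces the other parts, treats unequal multiplicities, and
writes down the pencil explicitly.

\section{\rm Objects associated to the group $G_{168}$}\label{two}

The facts in (1) and (2) are classical, see \cite{K,E,B+}.\\

\noindent (1) {\it The configuration}. The involutions of $G$ are conjugate, and
every other element $\neq1$ has three distinct eigenvalues. The quadruple points
form one orbit and so do the triple points. Each mirror contains four points of
each kind. The stabiliser of a point on $k$ mirrors ($k=3,4$) is dihedral of
order $2k$. It acts on the tangent plane as the usual reflection group, with
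basic invariants $u_2,u_k$ of degrees $2$ and $k$.\\

\noindent (2) {\it The invariants}. The invariants of even degree form a
polynomial ring $\C[F_4,F_6,F_{14}]$, where the index is the degree. Those of
odd degree are multiples of $F_{21}$, the equation of the mirrors. As $G$ has no
nontrivial character of degree one, every $G$-stable curve is defined by an
invariant. The Klein quartic $Q:F_4=0$ has genus 3, and $Q\to Q/G\cong\PP^1$ has
three branch points, with indices $2,3,7$.\\

\noindent (3) {\it The invariant classes}. The group ${\rm Pic}(X)^G$ has basis
$H,E_4,E_3$. We write $(d;a,b)$ for $dH-aE_4-bE_3$. Then
\[ (d;a,b)\cdot(d';a',b')=dd'-21aa'-28bb',\qquad K_X=(-3;-1,-1). \]
The strict transforms of the mirrors are disjoint curves of self-intersection
$-7$. Their sum is $A=(21;4,3)$. For $D=(28;2,5)$ one has $D^2=D\cdot A=0$.\\

\noindent (4) {\it $G$-irreducible curves}. By this we mean reduced $G$-stable
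curves whose components form a single orbit. If such a curve on $X$ differs from
$A,E_4,E_3$, then its class $(d;a,b)$ satisfies
\begin{equation}\label{bez}
a\geq0,\qquad b\geq 0,\qquad d-4a-4b\geq0 .
\end{equation}
The last expression is the intersection number with a component of $A$.\\

\noindent (5) {\it The quotient} $\pi:X\to Y:=X/G$. The surface $Y$ is normal,
projective and $\Q$-factorial. The map $\pi^*$ identifies
${\rm Pic}(Y)\otimes\Q$ with ${\rm Pic}(X)^G\otimes\Q$ and multiplies
intersection numbers by 168. By (1), the curves along which $\pi$ ramifies are
the components of $A$ and of $E_4$, and the index is 2. Therefore
\begin{equation}\label{KY}
\pi^*K_Y=K_X-A-E_4=(-24;-4,-4).
\end{equation}

For even $d$, let $V(d;a,b)$ be the space of the invariants of degree $d$ with
multiplicity $\geq a$ at the quadruple points and $\geq b$ at the triple points.

\begin{lemma}\label{count}
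There are nonzero invariants
\[ f_{18}\in V(18;4,0),\qquad f_{56}\in V(56;12,2),\qquad f_{84}\in V(84;18,3). \]
\end{lemma}
\begin{proof}
It suffices to impose the conditions at one point of each orbit. Take a point on
$k$ mirrors and a linear form $l$, nonzero at this point, which is an eigenvector
of the stabiliser. The stabiliser is generated by involutions, so it fixes $l^2$.
Hence, for an invariant $f$ of even degree $d$, the function $f/l^d$ on the chart
$l\neq0$ is a polynomial in $u_2,u_k$. Multiplicity $\geq m$ thus imposes at most
\[ c_k(m)=\#\{(i,j)\in\mathbb{Z}_{\geq0}^2\mid 2i+kj<m\} \]
linear conditions. We count the monomials of degree $d$ in $F_4,F_6,F_{14}$
according to the power of $F_{14}$:
\[
\begin{array}{c|l|c|c}
(d;a,b)&\mbox{monomials}&c_4(a)&c_3(b)\\ \hline
(18;4,0)&2+1=3&2&0\\
(56;12,2)&5+4+3+1+1=14&12&1\\
(84;18,3)&8+6+5+4+3+1+1=28&25&2
\end{array}
\]
In each row there are more monomials than conditions.
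\end{proof}

\begin{lemma}\label{C}
The curve $f_{18}=0$ is $G$-irreducible. Its strict transform $C$ has class
$(18;4,0)$.
\end{lemma}
\begin{proof}
Consider a $G$-irreducible component passing through the quadruple points, with
class $(d;a,b)$. Since $d<21$, the degree $d$ is even and (\ref{bez}) applies.
Since $u_2,u_4$ have even degrees, $a$ is even. So $a\geq2$ and $d\geq8$. Up to
scalars, the invariants of degrees 8 and 10 are $F_4^2$ and $F_4F_6$. Hence
$d\geq12$.

It follows that there is only one such component and that it occurs once. Then
$a\geq4$ and $d\geq16$. There is no invariant of degree 2, so $d=18$. Now
(\ref{bez}) gives $a=4$ and $b=0$.
\end{proof}

\section{\rm Construction of a pencil of Fano curves}\label{three}

{\it We start from} the curves $A$ and $C$. They satisfy $A^2=-147$,
$A\cdot C=42$ and $C^2=-12$. Thus the divisor
\[ \Phi:=7C+2A=(168;36,6) \]
has $\Phi\cdot A=\Phi\cdot C=\Phi^2=0$. The forms $f_{56}$ and $f_{84}$ define
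effective $G$-stable divisors $P_3$ and $P_2$ on $X$, of classes $(56;12,2)$ and
$(84;18,3)$. So $3P_3$ and $2P_2$ are linearly equivalent to $\Phi$.

\begin{lemma}\label{disjoint}
$P_2$ and $P_3$ are disjoint from $C\cup A$.
\end{lemma}
\begin{proof}
Write $P_n=iC+jA+R$, where $R\geq0$ has no component in $C\cup A$. From
$P_n\cdot\Phi=0$ we get $R\cdot\Phi=0$, so $R$ is disjoint from $C\cup A$. Then
$0=P_n\cdot C=-12i+42j$, and $iC+jA$ is an integral multiple of $\Phi$. Since
$P_n\cdot H<168$, this multiple is zero.
\end{proof}

By the lemma, the invariant function
\[ t:=\frac{f_{56}^3}{f_{18}^7F_{21}^2} \]
defines a morphism $\varphi:X\to\PP^1$. Its fibres above $0$ and $\infty$ are
$3P_3$ and $\Phi$.

\begin{proposition}\label{pencil}
After multiplying $f_{56}$ and $f_{84}$ by suitable constants one has:\\
{\rm (a)} $f_{56}^3-f_{84}^2=f_{18}^7F_{21}^2$.\\
{\rm (b)} For $t\neq\infty$ the fibre of $\varphi$ is $m_tZ_t$ with $Z_t$ a
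$G$-irreducible curve. Here $m_0=3$, $m_1=2$, and $m_t=1$ otherwise.\\
{\rm (c)} For general $t$ the curve $Z_t$ is smooth and irreducible of genus 211,
and $Z_t/G$ has genus zero.
\end{proposition}
\begin{proof}
Let $E$ be a component of $E_3$. Its stabiliser $S_3$ acts faithfully on it and
$\Phi\cdot E=6$. Hence $\varphi|_E$ is the quotient map $E\to E/S_3$. This map
has three branch points, with indices $2,2,3$. Moreover $E_3$ meets every fibre
of $\varphi$ in a single $G$-orbit.

Let $X\to X'\to\PP^1$ be the Stein factorisation. The curve $X'$ is rational. The
simple group $G$ does not embed in ${\rm PGL}_2(\C)$, so it acts trivially on
$X'$. Thus the isomorphism $E/S_3\to\PP^1$ factors over $X'$, and the fibres of
$\varphi$ are connected.\\

(a). The function $f_{84}^2/(f_{18}^7F_{21}^2)$ has polar divisor
$\Phi=\varphi^*(\infty)$. It is therefore constant on the other fibres, and is a
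polynomial of degree one in $t$. So $2P_2$ is the fibre above some
$t_1\neq\infty$. The curve $C$ does not meet $E$. Hence the ramification indices
of $\varphi|_E$ above $0,t_1,\infty$ are divisible by $3,2,2$. It follows that
$t_1\neq0$ and that these are the three branch points. Scaling gives $t_1=1$ and
the relation.\\

(b). Let $Z$ be a $G$-irreducible curve in the fibre above $t\neq\infty$. Its
class is orthogonal to $A$ and $C$. As ${\rm Pic}(X)^G$ has rank 3, the class is
a positive rational multiple of $\Phi$. Then $Z\cdot E_3>0$, so $Z$ contains the
orbit in which $E_3$ meets the fibre. Two different curves $Z,Z'$ of this kind
would meet, although $Z\cdot Z'=0$. Thus the fibre is $m_tZ_t$. The number $m_t$
divides the ramification index of $\varphi|_E$ above $t$. Since $3\mid m_0$ and
$2\mid m_1$, this gives the stated values.\\

(c). A general fibre is smooth and connected, and $K_X\cdot\Phi=420$ gives genus
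211. It avoids $A$ and the isolated fixed points of the elements of $G$. It meets
$E_4$ transversally in $\Phi\cdot E_4=756$ points, each with a stabiliser of
order 2. For the genus $g$ of the quotient, the Riemann--Hurwitz formula reads
$420=168(2g-2)+756$. So $g=0$.
\end{proof}

\begin{observation}\label{obs}{\rm
The induced morphism $Y\to\PP^1$ has general fibre $\PP^1$. The curves in $E_4$
are not contained in fibres. So every fibre component of $Y$ other than $\pi(A)$
has the same multiplicity as its preimage on $X$. This multiplicity is $3,2,7$
above $0,1,\infty$, and $1$ elsewhere. These are exactly the branch indices of
the Klein quartic. The number $-2+\frac23+\frac12+\frac67=\frac1{42}$ connects
the pencil with $D$. Indeed, (\ref{KY}) yields
\begin{equation}\label{key}
\pi^*K_Y-\tfrac1{42}\Phi=-\tfrac17\,(196;34,29)=-\tfrac17\,(D+8A).
\end{equation}}
\end{observation}

\section{\rm A ruled surface over the Klein quartic and the class $D$}\label{four}

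{\it Notation}. Identify $Q/G$ with the base $\PP^1$ of the pencil, in such a
way that the indices $3,2,7$ occur above $0,1,\infty$. Let $W$ be a
desingularisation of the irreducible surface $Y\times_{\PP^1}Q$. It comes with
morphisms
\[ u:W\to Y,\qquad v:W\to Q. \]
Here $u$ has degree 168 and the general fibre of $v$ is $\PP^1$. Let
$\overline D\in{\rm Pic}(Y)\otimes\Q$ satisfy $\pi^*\overline D=D$, and put
$N:=\frac17u^*\overline D$. Then $N^2=0$.

An irreducible curve on $W$ is called {\it special} if $u$ maps it to a point or
onto $\pi(A)$. Special curves lie in fibres of $v$. Numerical equivalence is
denoted by $\equiv$.

\begin{proposition}\label{ruled}
There is a birational morphism $\rho:W\to S$ onto a $\PP^1$-bundle $S$ over $Q$
which contracts all special curves and satisfies $N\equiv-\rho^*K_{S/Q}$.
\end{proposition}
\begin{proof}
Let $\Theta\subset W$ be an irreducible curve which is not special. We claim
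that $u$ is unramified along $\Theta$, and that $\Theta$ has multiplicity one if
it lies in a fibre of $v$. This is clear if $\Theta$ dominates $Q$. Otherwise,
let $u(\Theta)$ lie above $t_0\in\PP^1$ and let $s$ be a local parameter at
$t_0$. Near a general point of $u(\Theta)$ one has $s=\xi^m$ for an analytic
coordinate $\xi$ on $Y$. On $Q$ one has $s=\eta^m$ for a local coordinate $\eta$,
with the {\it same} $m$, by Observation~\ref{obs}. The normalisation of
$\xi^m=\eta^m$ consists of the sheets $\eta=\zeta\xi$ with $\zeta^m=1$. This
proves the claim.

So $K_W-u^*K_Y$ is a rational combination of special curves, and the same holds
for $u^*\pi(A)$. The pullback under $u$ of a fibre of $Y\to\PP^1$ consists of 168
fibres of $v$, and $\deg K_Q=4=168/42$. Therefore (\ref{key}) gives
\begin{equation}\label{KW}
K_{W/Q}\equiv-N+R,\quad\mbox{with $R$ a rational combination of special curves.}
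\end{equation}

Every fibre of $v$ is mapped by $u$ onto a fibre of $Y\to\PP^1$, so it has a
component $\Theta$ which is not special. Choose one in each reducible fibre. All
other components of that fibre can be contracted. Indeed, the canonical class has
degree $-2$ on the fibre, and degree $\geq-1$ on each component, with equality
only for $(-1)$-curves. As $\Theta$ has multiplicity one, the fibre contains a
$(-1)$-curve other than $\Theta$. Contract it and repeat. This produces
$\rho:W\to S$.

From (\ref{KW}) we obtain $\rho_*N\equiv-K_{S/Q}$. Thus
$N\equiv-\rho^*K_{S/Q}+R'$, with $R'$ supported on the exceptional curves of
$\rho$. Every $\PP^1$-bundle has $K_{S/Q}^2=0$. Hence $0=N^2=(R')^2$. The
intersection form on the exceptional curves is negative definite, so $R'=0$.
\end{proof}

The next lemma expresses that the triple $(2,3,7)$ does not occur in Schwarz'
list.

\begin{lemma}\label{schwarz}
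A finite subgroup of ${\rm PGL}_2(\C)$ generated by elements $g_2,g_3,g_7$ with
$g_2^2=g_3^3=g_7^7=g_2g_3g_7=1$ is trivial.
\end{lemma}
\begin{proof}
The exponents are pairwise coprime. So the group is perfect, and it is trivial if
$g_7=1$. The only nontrivial perfect finite subgroup of ${\rm PGL}_2(\C)$ is the
icosahedral group, which has no element of order 7.
\end{proof}

\begin{theorem}\label{nef}
Every $G$-irreducible curve $Z\neq A$ on $X$ satisfies $D\cdot Z>0$.
\end{theorem}
\begin{proof}
One has $D\cdot E_4=42$ and $D\cdot E_3=140$. Let $Z=(d;a,b)$ be different from
$A,E_4,E_3$ and suppose that $D\cdot Z\leq0$. The curve $\overline Z=\pi(Z)$ is
irreducible and $\pi^*\overline Z=Z$. Its degree over $\PP^1$ is the integer
$k=\Phi\cdot Z/168$.\\

\noindent {\it The degree $k$ is at least 3}. Put $i=d-4a-4b$ and
$j=2d-3a-10b$. Then $D\cdot Z=14j$ and
\[ k=d-\tfrac92a-b=7a+4i-\tfrac32j . \]
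The integers $a,i,-j$ are $\geq0$, by (\ref{bez}) and our assumption. They are
not all zero, since $Z\neq0$. If $a>0$ or $i>0$, then $k\geq4$. Otherwise
$k=-\frac32j$ is a positive multiple of 3.\\

\noindent {\it Passing to $S$}. Put $Z_S=\rho_*u^*\overline Z$. The divisor
$u^*\overline Z$ is the sum of a reduced curve whose components dominate $Q$ and
a combination of curves contracted by $u$. The latter are special. So $Z_S$ is a
reduced curve, finite of degree $k$ over $Q$. By Proposition~\ref{ruled},
\[ -K_{S/Q}\cdot Z_S=N\cdot u^*\overline Z
=\tfrac{168}{7}\,\overline D\cdot\overline Z=\tfrac17\,D\cdot Z=2j . \]
The classes of $K_{S/Q}$ and of a fibre $\mathfrak f$ form a basis of the
rational numerical classes on $S$. They satisfy $K_{S/Q}^2=\mathfrak f^2=0$ and
$K_{S/Q}\cdot\mathfrak f=-2$. Hence $Z_S\equiv-\frac k2K_{S/Q}+j\,\mathfrak f$
and $Z_S^2=2jk$.

Differentiating the local equations of $Z_S$ along the fibres gives a section of
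$\mathcal O(K_{S/Q}+Z_S)$ on $Z_S$. It vanishes exactly at the points where
$Z_S\to Q$ is not \'etale, and these are finite in number. Therefore
\begin{equation}\label{disc}
2j(k-1)=(K_{S/Q}+Z_S)\cdot Z_S\geq0 .
\end{equation}
Since $k\geq3$ and $j\leq0$, we conclude that $j=0$ and that $Z_S\to Q$ is
\'etale. (At this point we know that $D$ is nef.)\\

\noindent {\it Excluding the \'etale case}. Let $L$ be the compositum of $\C(Q)$
and of all conjugates of $\C(\overline Z)$ over $\C(t)$. It is Galois over
$\C(t)$, say with group $\Lambda$, and it is unramified over $\C(Q)$. So the
corresponding covering $Q'\to\PP^1$ has three branch points, with indices
$2,3,7$. Thus $\Lambda$ is generated by three elements of these orders with
product 1.

On $S\times_QQ'$ the preimage of $Z_S$ consists of $k\geq3$ disjoint sections.
Three of them give an isomorphism of this bundle with $Q'\times\PP^1$ under which
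they become $0,1,\infty$. The others avoid $\infty$ and are therefore constant as
well. So $\C(Y)\otimes_{\C(t)}L=L(w)$, and the $k$ points over $L$ in which
$\overline Z$ meets the generic fibre are given by $w=c_1,\dots,c_k$ with
$c_\nu\in\PP^1(\C)$.

The group $\Lambda$ acts on $L(w)$ with fixed field $\C(Y)$. It permutes the $k$
points transitively, because $\overline Z$ is irreducible. For
$\lambda\in\Lambda$ write $\lambda^{-1}(w)=\mu_\lambda(w)$ with
$\mu_\lambda\in{\rm PGL}_2(L)$. This transformation maps the set
$\{c_1,\dots,c_k\}$ to itself. As $k\geq3$, it lies in ${\rm PGL}_2(\C)$. Then
$\lambda\mapsto\mu_\lambda$ is a homomorphism, and it is trivial by
Lemma~\ref{schwarz}. So $\Lambda$ fixes $w$ and each of the $k$ points. This
contradicts transitivity.
\end{proof}

\begin{corollary}\label{cor}
Part {\rm (1)} of Theorem~\ref{main} holds. An effective divisor $B$ with class
in ${\rm Pic}(X)^G$ and $D\cdot B=0$ is a multiple of $A$. In particular, no
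positive multiple of $D$ is effective.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{nef} to the orbit of an irreducible curve. This gives the
first statement and shows that $B=\sum n_\ell\,\ell$, where $\ell$ runs over the
components of $A$. The number $B\cdot\ell=-7n_\ell$ does not depend on $\ell$.
\end{proof}

\section{\rm Computations with the classes $D$ and $\Phi$}\label{five}

\subsection{\rm The Waldschmidt constants}

Let $I(a,b)$ be the ideal of the forms with multiplicity $\geq a$ at the
quadruple points and $\geq b$ at the triple points. Put
$\widehat\alpha(a,b)=\lim_n\alpha(I(na,nb))/n$. The case $a=b=1$ of the following
proposition is part (2) of Theorem~\ref{main}.

\begin{proposition}
For integers $a,b\geq0$ with $5a\geq2b$ one has
\[ \widehat\alpha(a,b)=\max\left(\frac{3a+10b}{2},\ \frac{9a+2b}{2}\right). \]
\end{proposition}
\begin{proof}
Intersecting an effective class $(d;na,nb)$ with the nef classes $D$ and $\Phi$
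gives the two lower bounds. If $3a\geq4b$, then the upper bound follows from
\[ \tfrac b3A+\tfrac{3a-4b}{12}C=\left(\tfrac{9a+2b}2;a,b\right). \]
If $3a\leq4b$, then we use
\[ \tfrac{5a-2b}{14}A+\tfrac{4b-3a}{14}D=\left(\tfrac{3a+10b}2;a,b\right) \]
and the fact that $nD+2H$ is effective for all $n\geq0$. The latter holds because
\[ \binom{28n+4}2-21\binom{2n+1}2-28\binom{5n+1}2=7n+6>0. \]
\end{proof}

For $5a<2b$ the lower bound remains valid, but we do not determine
$\widehat\alpha(a,b)$ in that range.

\subsection{\rm The symbolic powers of $I$}

{\it Proof of part {\rm (3)} of Theorem~\ref{main}}. A nonzero form of degree $d$
in $I^{(m)}$ gives an effective divisor of class $(d;m,m)$. For $m\geq1$ this is
not a multiple of $A$. By Corollary~\ref{cor}, its intersection number $28d-182m$
with $D$ is positive. So $d>13m/2$.

Now let $m\geq25$ and $d=\lceil13m/2\rceil+2$. Then $j=2d-13m$ is 4 or 5. Choose
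an integer $n$ such that $r=d-8m+7n-\frac52$ satisfies $|r|\leq\frac72$. Then
$0<n<m/4$. The forms of degree $d-21n$ in $I(m-4n,m-3n)$ form a space of
dimension at least
\begin{align*}
&\binom{d-21n+2}2-21\binom{m-4n+1}2-28\binom{m-3n+1}2\\
&\qquad=\frac{(2j-7)(4m+2j-5)}8-\frac32r^2+6\ \geq\ \frac{m-24}2\ >\ 0 .
\end{align*}
Multiplying such a form by $F_{21}^n$ gives an element of $I^{(m)}$ of degree
$d$.\hfill$\square$\\

\noindent {\it Proof of part {\rm (4)} of Theorem~\ref{main}}. Suppose that the
algebra is generated, over the polynomial ring $I^{(0)}$, by finitely many
nonzero forms $g_\nu\in I^{(m_\nu)}$ with $m_\nu\geq1$. Then
$\widehat\alpha(I)\geq\min_\nu(\deg g_\nu)/m_\nu$. By (3) this minimum exceeds
$13/2$, which contradicts (2).\hfill$\square$

\begin{remark}{\rm
The {\it asymptotic resurgence} $\widehat\rho(I)$ is the supremum of the
fractions $m/r$ such that $I^{(mn)}\not\subset I^{rn}$ for all large $n$. For the
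ideal of a smooth subscheme, generated in degrees $\leq\omega$, one has
$\alpha(I)/\widehat\alpha(I)\leq\widehat\rho(I)\leq\omega/\widehat\alpha(I)$ by
\cite{GHV}. Our ideal is generated by three forms of degree 8, see \cite{B+}.
Hence $\widehat\rho(I)=16/13$.}
\end{remark}

\subsection{\rm The evaluation of the invariants for the pencil}

This subsection is not needed for Theorem~\ref{main}. It parametrises the curves
$Z_t/G$ explicitly, and so confirms that they are rational. Write $x,y,z$ for
$F_4,F_6,F_{14}$. In the normalisation of \cite[\S5.2]{PST},
\begin{align*}
F_{21}^2={}&4z^3-44x^2yz^2+(126xy^4+68x^4y^2-8x^7)z\\
&+54y^7-938x^3y^5+172x^6y^3-8x^9y .
\end{align*}
On the part $xy\neq0$ of $\PP^2/G$ we use the coordinates
\[ \sigma=\frac{y^2+2x^3}{x^3},\qquad \tau=\frac{xz+y^3-7x^3y}{x^3y}. \]
Then $F_{21}^2/(2x^9y)$ equals
\[ 2(\sigma-2)\tau^3+(\sigma-2)(32-6\sigma)\tau^2
+\sigma^2(6\sigma-13)\tau-2\sigma^4 . \]
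So the branch curve has a tacnode at $\sigma=\tau=0$, with tangent $\tau=0$. This
is the image of the quadruple points, where the branch curve has the form
$u_4^2=u_2^4$. Hence $(\sigma^2,\tau)=(u_2^2,u_4)$ locally, and we may take
\[ f_{18}=xz+y^3-7x^3y . \]

Give $T,p,q$ the weights $1,2,3$ and write $'$ for $\frac{d}{dT}$. Put
\begin{align*}
g&=T^3+pT+q,\qquad \Delta=4p^3+27q^2,\\
\psi&=3T^4+6pT^2+12qT-p^2,\\
\chi&=T^6+5pT^4+20qT^3-5p^2T^2-4pqT-8q^2-p^3,\\
M&=2\psi\chi'-8g\chi=28T^9+\cdots .
\end{align*}
The roots of $\psi$ and $\chi$ are the abscissae of the points of order 3 and 4
on the elliptic curve with Weierstrass polynomial $g$.

\begin{proposition}
The evaluation
\[ h:(F_4,F_6,F_{14})\mapsto(2\psi,\ 4\chi,\ 144\psi^2\chi-8M\chi') \]
satisfies $h(f_{18})=-8M^2$ and $h(F_{21}^2)=-2^{12}\Delta M^4$. For general
$p,q\in\C$ it parametrises the curve $Z_t/G$ with $t=4p^3/\Delta$.
\end{proposition}
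\begin{proof}
Expanding gives $\psi'=12g$, $gM=\chi^2+\psi^3$ and $M'=28\psi^2$. Thus
\[ h(f_{18})=64\chi(\chi^2+\psi^3)-16\psi\chi'M=-8M^2. \]
The derivation $\delta$ of $\C[x,y,z]$ defined by
\[ \delta x=-3y^2-6x^3,\quad\delta y=z-9x^2y,\quad
\delta z=7x^4y-64xy^3-15x^2z \]
satisfies $\delta f_{18}=-28x^2f_{18}$ and $\delta(F_{21}^2)=-56x^2F_{21}^2$. The
formulas above show that $h(\delta f)=-2M\,h(f)'$ for $f=x,y,f_{18}$, and hence
for all $f$. Consequently $h(F_{21}^2)/M^4$ does not depend on $T$. It is then a
polynomial of weight 6 in $p,q$. Its two coefficients are found from the values
$(T,p,q)=(0,0,1)$ and $(1,1,0)$. At these, $(h(x),h(y),h(z),M)$ equals
$(0,-2^5,0,2^6)$ and $(2^4,0,-2^{15},2^8)$.

For general $p,q$ the polynomials $M$ and $\psi$ are coprime, as one sees for
$p=0$, $q=1$. So the roots of $M$ are simple, and $h(x),h(y)$ do not vanish at
them. At each root $h(\sigma)$ vanishes and $h(\tau)$ vanishes twice. The
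multiplicities of $f_{56}$ and $f_{84}$ at the quadruple points now give
$h(f_{56})=M^6U_2$ and $h(f_{84})=M^9U_3$, with $U_n\in\C[T,p,q]$ of weight $n$.

By Proposition~\ref{pencil}(a), $U_2^3-U_3^2=2^{33}\Delta$. A curve of genus one
has no parametrisation, so $U_2$ and $U_3$ do not depend on $T$. Hence
$U_2^3=2^{35}p^3$ and $h(t)=4p^3/\Delta$. Since $h(\sigma)$ is not constant in
$T$, the image of the $T$-line is the curve $Z_t/G$.
\end{proof}

Thus $1728\,t$ is the $j$-invariant of the elliptic curve attached to $g$.

\end{document}
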